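\documentclass[11pt,a4paper]{amsart}
\usepackage{times}
\usepackage{amssymb}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\gD}{\Delta}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title[Existence of Brownian Motions on Metric Graphs]{A Short Existence Proof for\\
Brownian Motions on Metric Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60J65, 60J35, 47D07}
\keywords{Brownian motion, metric graph, Wentzell boundary condition, maximum principle}

\begin{document}

\begin{abstract}
Let a Wentzell boundary condition be prescribed at each vertex of a finite metric
graph. Kostrykin, Potthoff and Schrader proved that these conditions describe the
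domain of the generator of a Brownian motion on the graph. A short proof of their
theorem is given. The semigroup is obtained from a maximum principle and a square
linear system, and the properties of the paths are read off from test functions.
Killing, stickiness, vanishing coefficients, infinite edges and tadpoles are covered
by one argument, which uses neither local times nor the pasting of processes.
\end{abstract}

\maketitle

\section{Introduction and Main Result} \label{sect1}

In the articles~\cite{KPS1, KPS2, KPS3}, see also~\cite{KPS4}, Kostrykin, Potthoff and
Schrader determined all Brownian motions on a finite metric graph. This extends work of
Feller~\cite{Fe52} and of It\^o and McKean~\cite{ItMc63} on intervals. Their existence
proof has two stages. In~\cite{KPS2} a Walsh process on a graph with one vertex is
slowed down and killed by means of its local time. In~\cite{KPS3} the graphs are joined
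one after another, independent copies of the processes are pasted together, and the
simple and strong Markov properties are established anew for the result. The purpose of
the present article is to replace both stages by a short direct argument.

We begin with the setting, for which we keep the notation of~\cite{KPS3}.

A finite metric graph $\cG$ arises from finitely many intervals $I_l$, $l\in\cL$, by
identifying some of their endpoints. Either $I_l=[0,\rho_l]$ with $\rho_l>0$, and the
edge $l$ is \emph{internal}, or $I_l=[0,+\infty)$, and $l$ is \emph{external}. Let
$\pi_l:I_l\to\cG$ be the canonical map. The images of the endpoints form the set $V$ of
vertices. We identify the open edge $l^\circ$ with the interior of $I_l$, and put
$\cG^\circ=\cG\setminus V$. The edges incident with $v\in V$ are listed in $\cL(v)$. A
\emph{tadpole}, that is, an edge with both ends at $v$, is listed once for each end.

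Let $\gD$ be a cemetery state, at which all functions on $\cG$ are given the value zero.
Following~\cite[Definition~3.1]{KPS1}, a normal strong Markov process $X$ on
$\cG\cup\{\gD\}$ with lifetime $\zeta$ is called a \emph{Brownian motion on $\cG$} if
the following two conditions hold.
\begin{enumerate}
\item[(i)] The paths are right continuous, are continuous on $[0,\zeta)$, and have a
    left limit in $\cG$ at $\zeta$ whenever $0<\zeta<+\infty$.
\item[(ii)] Let $H_V=\inf\{t>0,\,X_t\in V\}$. If $X$ starts at $x\in l^\circ$, then
    $X(\,\cdot\,\land H_V)$ has the same finite dimensional distributions as
    $\pi_l(B(\,\cdot\,\land\sigma))$. Here $B$ is a standard Brownian motion on $\R$
    starting at $x$, and $\sigma$ is the first time at which $B$ reaches an endpoint
    of $I_l$.
\end{enumerate}

We write $C_0(\cG)$ for the real continuous functions vanishing at infinity, with the
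supremum norm $\|\cdot\|$. A function $f\in C_0(\cG)$ belongs to $C_0^2(\cG)$ if it is
of class $C^2$ on $\cG^\circ$ and $f''$ has an extension in $C_0(\cG)$. In that case
$f\circ\pi_l$ is of class $C^2$ on all of $I_l$. In particular the derivative $f'(v_l)$
at $v$, taken in the direction pointing into $l\in\cL(v)$, exists. Suppose that for every
$v\in V$ we have numbers
\begin{equation} \label{data}
    a_v,\ b_{v_l},\ c_v\ge 0\quad\text{with}\quad
    \sum_{l\in\cL(v)} b_{v_l}+c_v=1-a_v>0.
\end{equation}
These are exactly the data admitted in~\cite[(1.1), (1.2)]{KPS3}. Set
\begin{equation} \label{W}
    W_v f=a_v f(v)-\sum_{l\in\cL(v)} b_{v_l}f'(v_l)+\frac12\,c_v f''(v),
\end{equation}
and let $\cH_{a,b,c}$ consist of all $f\in C_0^2(\cG)$ which obey the \emph{Wentzell
boundary conditions} $W_vf=0$, $v\in V$. The role of these spaces is explained by the
following result, which will not be used below.

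\begin{theorem}[{\cite[Theorem~5.3]{KPS1}}] \label{thmFeller}
The generator on $C_0(\cG)$ of any Brownian motion on $\cG$ has the domain
$\cH_{a,b,c}$ for some data satisfying~\eqref{data}.
\end{theorem}

Our subject is its converse.

\begin{theorem}[{\cite[Theorem~1.2]{KPS3}}] \label{thmMain}
Let $\cG$ be a finite metric graph, and let $a$, $b$, $c$ satisfy~\eqref{data}. Then
the operator $Af=\frac12 f''$ with domain $\cH_{a,b,c}$ is the generator on $C_0(\cG)$
of a Brownian motion on $\cG$.
\end{theorem}

We shall construct the semigroup first, by the Hille--Yosida theorem. The strong Markov
property and the domain of the generator then require no further work. This order of
proceeding is classical for intervals~\cite{Fe52, Ma68}. On graphs the closest
predecessor is the theorem of Freidlin and Wentzell~\cite[Theorem~3.1]{FrWe93}, which
associates a continuous Feller process with an operator subject to gluing conditions.
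It allows more general operators on the edges, but concerns conservative processes,
that is, the case $a=0$. (Our description of it relies on~\cite{BeCa24, KPS4}, and in
that case we claim no priority for any step.) Related generation theorems have been
obtained from vertex scattering matrices~\cite{KPS0}, from forms~\cite{MuRo07}, from
perturbations of boundary conditions~\cite{Gr22}, and from exit laws~\cite{Bo23}. In the
last of these works the range condition is singled out as the main obstacle.
Werner~\cite{We18} extended the pathwise construction to non-local boundary conditions,
again by pasting processes on star graphs.

Two observations keep the proof short in the full generality of theorem~\ref{thmMain}.
First, the equation $f-f''=g$ makes $f''$ continuous whenever $f$ and $g$ are. The range
condition is therefore a linear system with one unknown and one equation per vertex. Its
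kernel is trivial by the maximum principle, so its matrix never has to be computed or
estimated. Second, one explicit quadratic polynomial in the distance to $v$ satisfies the
boundary condition at $v$, whatever $b$ and $c$ may be. It yields test functions which
prove both the density of the domain and the absence of jumps inside $\cG$. As a result,
the motion at a vertex need not be analyzed at all. In exchange, we do not obtain the
description of the paths by local times which the proof in~\cite{KPS2, KPS3} provides in
addition to the theorem.

The individual techniques are standard. The reduction to the boundary in
lemma~\ref{lemRange} is a finite dimensional instance of the method of Sato and
Ueno~\cite{SaUe65}, and is the analytic counterpart of the first passage time formula
in~\cite{KPS3}. Lemma~\ref{lemCont} is a variant of the Dynkin--Kinney criterion, cf.\
\cite[Section~4.2]{EtKu86}, and lemma~\ref{lemEdge} is a localized form of L\'evy's
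characterization of Brownian motion.

Section~\ref{sect2} contains the construction, from which theorem~\ref{thmMain} is
deduced in section~\ref{sect3}. In section~\ref{sect4} we comment on tadpoles. The three
textbook theorems which we use, none of which involves graphs or boundary conditions,
are stated in appendix~\ref{appA}.

\section{From the Boundary Conditions to the Process} \label{sect2}

Fix $\cG$ and data as in~\eqref{data}. We abbreviate $\cH=\cH_{a,b,c}$, and let
$Af=\frac12f''$ for $f\in\cH$.

\subsection{Construction of the semigroup}

The next three lemmas verify the three hypotheses of the Hille--Yosida
theorem~\ref{thmHY}.

\begin{lemma} \label{lemTest}
$\cH$ is dense in $C_0(\cG)$. For every $\xi\in\cG$ and every neighborhood $O$ of $\xi$
there is a non-negative $f\in\cH$ with support in $O$ and $f(\xi)>0$.
\end{lemma}

\begin{proof}
Let $\cA$ be the algebra of compactly supported functions on $\cG$ which are smooth on
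$\cG^\circ$ and constant near each vertex. Both assertions hold for $\cA$ in place of
$\cH$: the second is clear, and it implies the first by the Stone--Weierstrass theorem.

Using cutoff functions, choose a bounded function $h\ge1$ on $\cG$, smooth on
$\cG^\circ$, which near each vertex $v$ is given by
\begin{equation*}
    h=1+s_v\,(r-r^2),\qquad s_v=\frac{a_v}{1-a_v},
\end{equation*}
where $r$ is the distance to $v$. Then $h(v)=1$, $h'(v_l)=s_v$, and $\frac12h''=-s_v$
near $v$ on all incident edges. By~\eqref{data},
\begin{equation*}
    W_vh=a_v-s_v\Bigl(\sum_{l\in\cL(v)}b_{v_l}+c_v\Bigr)=0.
\end{equation*}
Hence $h\cA\subset\cH$. Since $h$ is bounded and $h\ge1$, both assertions carry over
from $\cA$ to $h\cA$.
\end{proof}

\begin{lemma} \label{lemMax}
If $f\in\cH$ and $f(\xi)=\sup f\ge0$, then $f''(\xi)\le0$.
\end{lemma}

\begin{proof}
This is clear for $\xi\in\cG^\circ$. Let $\xi=v\in V$, and suppose that $f''(v)>0$.
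Taylor's formula along $l\in\cL(v)$ gives
\begin{equation*}
    f'(v_l)\,r+\tfrac12f''(v)\,r^2+o(r^2)\le0,\qquad r\downarrow0,
\end{equation*}
which forces $f'(v_l)<0$. Thus every term in~\eqref{W} is non-negative. At least one is
positive, because $c_v$ and the $b_{v_l}$ do not all vanish. This contradicts $W_vf=0$.
\end{proof}

\begin{lemma} \label{lemRange}
For every $g\in C_0(\cG)$ there is $f\in\cH$ with $f-f''=g$.
\end{lemma}

\begin{proof}
For each $z\in\R^V$ there is exactly one $f=F(g,z)\in C_0(\cG)$ which solves $f-f''=g$
on $\cG^\circ$ and takes the values $z$ on $V$. Indeed, this is a separate problem on
each edge $l$. The function
\begin{equation*}
    x\mapsto\frac12\int_{I_l}e^{-|x-y|}\,g(\pi_l(y))\,dy
\end{equation*}
solves the equation, and it vanishes at infinity if $l$ is external. Its boundary values
can be adjusted in exactly one way, by adding a linear combination of $\sinh x$ and
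$\sinh(\rho_l-x)$ if $l$ is internal, and a multiple of $e^{-x}$ if $l$ is external.

Because $f''=f-g$, we have $F(g,z)\in C_0^2(\cG)$. As $F$ is linear, it remains to solve
\begin{equation*}
    W_vF(0,z)=-W_vF(g,0),\qquad v\in V.
\end{equation*}
This is a square linear system for $z$, so it suffices to show that the homogeneous
system has only the solution $z=0$. For such a solution, $u=F(0,z)$ belongs to $\cH$ and
satisfies $u''=u$. By lemma~\ref{lemMax}, neither $u$ nor $-u$ has a strictly positive
maximum. Since $u\in C_0(\cG)$, it follows that $u=0$, and so $z=0$.
\end{proof}

Lemma~\ref{lemRange} says that $\frac12-A$ is onto. Hence theorem~\ref{thmHY} yields

\begin{corollary} \label{corGen}
$A$, with domain $\cH$, is the generator of a Feller semigroup $(U_t,\,t\ge0)$ on
$C_0(\cG)$.
\end{corollary}

\subsection{Path properties of the process}

Let $X$ be the process which theorem~\ref{thmHunt} associates with this semigroup. In
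this subsection $\cG\cup\{\gD\}$ is the one point compactification of $\cG$, and
``a.s.'' refers to $P_\xi$ for an arbitrary starting point $\xi\in\cG$.

\begin{lemma} \label{lemCont}
The paths of $X$ are a.s.\ continuous on $[0,\zeta)$.
\end{lemma}

\begin{proof}
Let $f$, $g\in\cH$ be non-negative with disjoint supports. Then $fg=fAg=0$, and therefore
\begin{equation*}
    n\,f\,U_{1/n}g=f\,\bigl(n(U_{1/n}g-g)-Ag\bigr)\to0
\end{equation*}
uniformly as $n\to\infty$. Fix $N\in\N$ and put
\begin{equation*}
    S_n=\sum_{k=0}^{nN-1}f(X_{k/n})\,g(X_{(k+1)/n}).
\end{equation*}
The Markov property gives $E_\xi(S_n)\le nN\,\|f\,U_{1/n}g\|\to0$, so that
$\liminf_nS_n=0$ a.s.\ by Fatou's lemma. For any $t\in(0,N]$, the summand with
$k/n<t\le(k+1)/n$ converges to $f(X_{t-})\,g(X_t)$. Hence a.s.\
$f(X_{t-})\,g(X_t)=0$ for all $t>0$.

By lemma~\ref{lemTest}, the open sets $\{f>0\}\times\{g>0\}$ obtained from such pairs
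cover the complement of the diagonal in $\cG\times\cG$. Countably many of them suffice,
since the topology has a countable base. Thus a.s.\ $X_{t-}=X_t$ whenever both points lie
in $\cG$, and this is the case for $0<t<\zeta$.
\end{proof}

\begin{lemma} \label{lemEdge}
$X$ satisfies condition~\textup{(ii)}. Moreover, $P_\xi(H_V<\zeta)=1$ for all
$\xi\in\cG^\circ$.
\end{lemma}

\begin{proof}
Let $X$ start at $x\in l^\circ$. Choose bounded open intervals $J_n\ni x$ which increase
to $l^\circ$ and whose closures $\bar J_n$ lie in $l^\circ$. Set
$\tau_n=\inf\{t\ge0,\,X_t\notin J_n\}$.

Fix $n$, and let $M_t=X_{t\land\tau_n}$. By lemma~\ref{lemCont}, $M$ takes its values in
$\bar J_n\cup\{\gD\}$. For $k=0$, $1$, $2$ choose a smooth function $f_k$ with compact
support in $l^\circ$ such that $f_k(y)=y^k$ on $\bar J_n$. Extended by zero, these
functions belong to $\cH$. Stopping the martingales~\eqref{mart} at $\tau_n$, we find that
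\begin{equation*}
    f_0(M_t),\qquad f_1(M_t),\qquad f_2(M_t)-t\land\tau_n
\end{equation*}
are martingales. The first gives $P_x(M_t\ne\gD)=E_x(f_0(M_t))=1$ for all $t$, so a.s.\
$M$ is continuous and stays in $\bar J_n$. The other two now say that $M$ is a martingale
with quadratic variation $t\land\tau_n$. By theorem~\ref{thmDDS},
$M_t=\beta_{t\land\tau_n}$ for a standard Brownian motion $\beta$ starting at $x$. This
identity also shows that $\tau_n$ is the exit time of $\beta$ from $J_n$. Consequently
$X(\,\cdot\,\land\tau_n)$ has the law of $\pi_l(B(\,\cdot\,\land\sigma_n))$, where
$\sigma_n$ is the exit time of $B$ from $J_n$.

Now let $n\to\infty$, and put $\tau=\sup_n\tau_n$. We have $\sigma_n\uparrow\sigma$, and
for each $t$ quasi-left-continuity gives $X_{t\land\tau_n}\to X_{t\land\tau}$ a.s. Hence
$X(\,\cdot\,\land\tau)$ and $\pi_l(B(\,\cdot\,\land\sigma))$ have the same finite
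dimensional distributions. In particular,
\begin{equation*}
    P_x(X_{t\land\tau}\in V)=P(\sigma\le t)\to1,\qquad t\to\infty.
\end{equation*}
Since $X$ stays in $l^\circ$ before $\tau$, it follows that a.s.\ $\tau$ is finite and
$X_\tau\in V$. Thus $\tau=H_V<\zeta$ a.s., and both claims are proved.
\end{proof}

\begin{lemma} \label{lemDeath}
A.s.\ on $\{\zeta<+\infty\}$, the left limit $X_{\zeta-}$ belongs to $V$.
\end{lemma}

\begin{proof}
By lemma~\ref{lemEdge} and the Markov property, a.s.\ the path visits $V$ during
$[q,\zeta)$ for every rational $q\in[0,\zeta)$. If $\zeta$ is finite, the times of these
visits accumulate at $\zeta$. The limit $X_{\zeta-}$ exists in $\cG\cup\{\gD\}$, and
therefore lies in the finite set $V$.
\end{proof}

\section{Proof of Theorem~\ref{thmMain}} \label{sect3}

By corollary~\ref{corGen} and theorem~\ref{thmHunt}, $X$ is a normal strong Markov process
with right continuous paths, and its generator on $C_0(\cG)$ is $A$ with domain exactly
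$\cH_{a,b,c}$. Condition~(ii) holds by lemma~\ref{lemEdge}. By lemmas~\ref{lemCont}
and~\ref{lemDeath}, the set of paths satisfying condition~(i) has probability one for
every starting point. This set is invariant under time shifts, so we may take it as the
sample space. Its paths remain right continuous with left limits when $\gD$ is regarded
as an isolated point, as it is in~\cite{KPS1}. Hence $X$ is a Brownian motion on $\cG$
with the required generator. \qed

\section{Discussion of Tadpoles} \label{sect4}

In~\cite{KPS3} each tadpole calls for an auxiliary vertex and one more pasting step. The
proof above applies to tadpoles as it stands, because it never uses that the two ends of
an edge are different vertices. Lemmas~\ref{lemTest} and~\ref{lemMax} involve only a small
neighborhood of a vertex, in which the two ends of a tadpole are two separate segments. In
lemma~\ref{lemRange} a tadpole at $v$ receives the boundary value $z_v$ at both ends.
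Finally, lemma~\ref{lemEdge} uses only that $\pi_l$ is continuous on $I_l$ and maps its
interior homeomorphically onto the open set $l^\circ$.

\appendix
\section{On Feller Processes and Martingales} \label{appA}

Let $S$ be a locally compact Hausdorff space with a countable base. Let $S\cup\{\gD\}$ be
its one point compactification, with $\gD$ isolated if $S$ is compact. A \emph{Feller
semigroup} is a strongly continuous semigroup of positive contractions on $C_0(S)$. It need
not be conservative.

\begin{theorem}[{Hille--Yosida, \cite[Theorem~4.2.2]{EtKu86}}] \label{thmHY}
A linear operator $A$ in $C_0(S)$ is the generator of a Feller semigroup if
\begin{enumerate}
\item[(a)] its domain $\cD(A)$ is dense,
\item[(b)] $Af(\xi)\le0$ whenever $f\in\cD(A)$ and $f(\xi)=\sup f\ge0$,
\item[(c)] $\lambda-A$ maps $\cD(A)$ onto $C_0(S)$ for some $\lambda>0$.
\end{enumerate}
\end{theorem}

In~\cite{EtKu86} the range in~(c) is only assumed to be dense, and the conclusion concerns
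the closure $\bar A$. Under~(c) we have $\bar A=A$, since the injective operator
$\lambda-\bar A$ extends the surjective operator $\lambda-A$.

For the next theorem see~\cite[Sections~I.9 and~I.10]{BlGe68}, in particular Theorem~I.9.4
there, and~\cite[Sections~III.2, III.3 and~VII.1]{ReYo99}.

\begin{theorem} \label{thmHunt}
For every Feller semigroup $(U_t,\,t\ge0)$ with generator $A$ there is a process $X$,
realized on the space of right continuous paths with left limits in $S\cup\{\gD\}$, such
that $E_\xi(f(X_t))=U_tf(\xi)$ for $f\in C_0(S)$, and such that the following hold.
\begin{enumerate}
\item[(a)] $X$ is normal, i.e., $P_\xi(X_0=\xi)=1$. It is strongly Markovian for its
    augmented natural filtration. This filtration is right continuous, and entrance and
    hitting times of Borel sets are stopping times for it.
\item[(b)] With $\zeta=\inf\{t\ge0,\,X_t=\gD\}$, a.s.\ $X_t=\gD$ for $t\ge\zeta$, and
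    $X_{t-}\in S$ for $0<t<\zeta$.
\item[(c)] $X$ is quasi-left-continuous: if stopping times $T_n$ increase to $T$, then
    $X_{T_n}\to X_T$ a.s.\ on $\{T<+\infty\}$.
\item[(d)] For $f\in\cD(A)$, the following process is a martingale under every $P_\xi$:
    \begin{equation} \label{mart}
        f(X_t)-\int_0^tAf(X_s)\,ds,\qquad t\ge0.
    \end{equation}
\end{enumerate}
\end{theorem}

\begin{theorem}[{Dambis--Dubins--Schwarz, \cite[Theorem~V.1.7]{ReYo99}}] \label{thmDDS}
Let $M$ be a real continuous martingale with $M_0=x$ and quadratic variation
$\langle M\rangle$. On an enlargement of the probability space there is a standard Brownian
motion $\beta$ starting at $x$ such that $M_t=\beta_{\langle M\rangle_t}$ for all $t\ge0$.
\end{theorem}

\end{document}
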